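# Polynomial-Size Decomposition and Near-Linear Model Checking for the Modal μ-Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojańczyk, Dittmann and Kreutzer proved that one side of a directed separation can be replaced, without changing the truth of a μ-calculus sentence $\varphi$, if the replacement agrees with it on certain test formulas. The number of tests is exponential in $|\varphi|$ and in the interface size $k$. We show that $O(k|\varphi|^3)$ of the same tests suffice. They depend on the separation, which we prove to be unavoidable, and are found with polynomially many adaptive tests. The underlying decision tree has depth $\tilde O(k^2|\varphi|^2)$, which is optimal up to a logarithmic factor. We also show that every fixed sentence can be checked in near-linear time on structures of bounded directed tree-width, with no decomposition given.

## 1. Introduction

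Throughout, $\varphi$ is a sentence of the modal μ-calculus in negation normal form. Its syntax tree has $|\varphi|$ nodes, of which $s\ge1$ are modalities. Let $d\le|\varphi|$ be the maximum of 1 and its alternation depth. For an interface size $k\ge 1$, put
$$N=ks,\qquad \Delta=4N^2\ln\bigl(N(d+1)+2\bigr).$$

### 1.1 Previous results

**Decomposition.** We recall the definitions of Bojańczyk, Dittmann and Kreutzer [4]. A *directed separation* of a Kripke structure $M$ is a pair $(M_1,M_2)$ of induced substructures covering $M$, with *interface* $X=V(M_1)\cap V(M_2)=\{x_1,\dots,x_k\}$, such that no edge goes from $M_2\setminus X$ to $M_1\setminus X$. Mark $x_i$ by a new proposition $P_i$.

For a set $\Gamma$ of sentences, the *$\Gamma$-type* of a node is the set of members of $\Gamma$ that it satisfies. Separations $(M_1,M_2)$ and $(M_1,M_2')$ with the same interface are *$\Gamma$-equivalent* if the following hold, with types computed in the marked structures $M_2$ and $M_2'$.

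- **(E1)** Every $x_i$ has the same $\Gamma$-type in both.
- **(E2)** For every $v\in V(M_1)$, the successors of $v$ in $M_2$ and in $M_2'$ realize the same set of $\Gamma$-types.

For an occurrence $\psi$ of a non-variable subformula of $\varphi$, the sentence $\mathrm{cl}(\psi)$ is obtained by replacing every free variable with $\mathrm{cl}$ of the subformula that binds it. A *test* for $\varphi$ is obtained from some $\mathrm{cl}(\psi)$ by the replacements
$$\Diamond\chi\ \mapsto\ \Bigl(\bigvee_{i\in Q}P_i\Bigr)\vee\Diamond\chi,\qquad \Box\chi\ \mapsto\ \Bigl(\bigwedge_{i\in Q}\neg P_i\Bigr)\wedge\Box\chi,$$
where $Q\subseteq[k]$ is chosen separately for each modal occurrence. The set of all tests is called $\mathrm{CL}_P(\{\varphi\})$ in [4].

The decomposition theorem of [4] says that equivalence with respect to all tests preserves the truth of $\varphi$ on $M_1$. Its version for "μ-depth" follows because passing to tests does not increase μ-depth. The proof uses one test for each subformula and strategy profile, giving $2^{O(k|\varphi|\log|\varphi|)}$ tests. Later compositional methods for parity games [21, 22] also compute context-independent summaries. I know of no earlier subexponential bound on the number of tests.

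**Black-box fixpoints.** For nested fixpoints of a monotone function on $\{0,1\}^N$, Parys [20] proved a lower bound of $\Omega(N^2/\log N)$ queries. Arnold, Niwiński and Parys [1] gave a quasi-polynomial upper bound. The contraction algorithm of Chen, Li and Yannakakis [10], combined with the usual discounting reduction, yields $\tilde O(N^2d)$ queries for nesting depth $d$.

**Model checking.** Let $M$ have $n$ nodes and size $m=|V(M)|+|E(M)|$. In [4], model checking is shown to be fixed-parameter tractable for bounded Kelly-width (in cubic time) and bounded DAG-width, provided a decomposition is given. Directed tree-width is left open. Fearnley and Schewe [13] give another algorithm for DAG-width.

Fixed-parameter tractability now holds on all structures [7]. Preprints from 2026 give polynomial time: Comin [11], building on work of OpenAI and of Hajiaghayi and Mittal, obtains $O(m+n^{40}(d+1))$ operations for parity games.

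For a fixed sentence, the best general bound I know is $\tilde O(mn)$, due to Jurdziński and Lazić [17], with $O(n^2)$ for Büchi games [8]. These bounds are quadratic on sparse structures. Linear time is known for bounded *undirected* tree-width [19].

### 1.2 New results

Theorems 1 and 2 hold for finite and infinite structures.

**Theorem 1 (decomposition).** For every $\varphi$ and every directed separation $(M_1,M_2)$ with interface size $k$, there is a set $\Gamma$ of at most
$$(N+1)(d+1)|\varphi|=O(k|\varphi|^3)$$
tests with the following property. If $(M_1,M_2')$ is $\Gamma$-equivalent to $(M_1,M_2)$, then $\varphi$ holds at the same nodes of $M_1$ in both structures.

Given $M_1$ and its outgoing edges, $\Gamma$ can be determined by evaluating at most $\Delta(d+1)|\varphi|$ adaptively chosen tests in $M_2$.

Since $\Gamma\subseteq\mathrm{CL}_P(\{\varphi\})$, this implies the main theorem of [4].

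The underlying result does not require a separation. A *$k$-linked structure* is a structure $M^\circ$ with arbitrary node sets $A_1,B_1,\dots,A_k,B_k$, where $P_i$ is interpreted as $A_i$. Its *completion* $M$ is obtained by adding all edges of $\bigcup_iA_i\times B_i$. A *question* asks whether some node of $B_i$, or whether every node of $B_i$, satisfies a given test in $M^\circ$.

**Theorem 2 (eliminating links).** From $\varphi$ and $k$ one can compute a binary decision tree of depth at most $\Delta$, with questions at its inner nodes and tests at its leaves, with the following property. For every $k$-linked structure, the test $\tau$ at the leaf reached satisfies
$$M,w\models\varphi\iff M^\circ,w\models\tau\qquad\text{for all nodes }w.$$

**Theorem 3 (lower bounds).** Let $k\ge1$ and $q\ge2$. Each of the following holds for some sentence of size $O(q)$ that depends only on $q$.

- **(a)** Every decision tree as in Theorem 2 has depth at least $2\lfloor kq/8\rfloor^2$.
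- **(b)** For some separation with interface size $k$, every set of tests with the property in Theorem 1 has at least $kq$ elements.
- **(c)** A set of arbitrary μ-calculus sentences that has this property for *all* separations with interface size $k$ has at least $q^{kq}/(kq^2)$ elements.

Thus Theorem 1 is optimal in $k$, and Theorem 2 is optimal in both $k$ and $|\varphi|$ up to a logarithmic factor. By (c), the bound $2^{O(k|\varphi|\log|\varphi|)}$ cannot be improved if $\Gamma$ must be fixed in advance.

**Theorem 4 (model checking).** There is a deterministic algorithm that, given $\varphi$ and a structure with $n\ge2$ nodes, size $m$ and directed tree-width at most $k$, finds all nodes satisfying $\varphi$ in time
$$m\,|\varphi|\cdot O\bigl(k|\varphi|\log^4n\bigr)^{d}.$$
Neither $k$ nor a decomposition is part of the input.

DAG-width $k$ and Kelly-width $k$ each imply directed tree-width $O(k)$ [3, 14], so Theorem 4 covers both classes treated in [4]. For fixed $\varphi$, the time is $m\log^{O(1)}n$ when $k$ is polylogarithmic, and $m^{1+o(1)}$ when $k=n^{o(1)}$. For every $0<\varepsilon\le1/2$, it is at most $(k|\varphi|/\varepsilon)^{O(d)}m^{1+\varepsilon}$.

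Theorems 1 and 2 bound the number of tests and questions. No efficiency is claimed for constructing the tree. Theorem 4 is proved independently of them, in Sections 6 and 7.

## 2. Games and tests

The *syntax graph* of a sentence is obtained from its syntax tree by deleting each variable leaf and redirecting the edge into that leaf to its binder. A *priority assignment* $\Omega$ on its nodes satisfies two conditions:

- $\Omega$ is even at $\nu$-nodes, odd at $\mu$-nodes, and $0$ elsewhere.
- $\Omega(b')\le\Omega(b)$ whenever $b'$ lies on the tree path from a binder $b$ to an occurrence of its variable.

Fix such an assignment for $\varphi$ with values in $\{0,\dots,d\}$.

The model-checking game $G(M,\varphi)$ has positions $(w,\psi)$, of priority $\Omega(\psi)$, where $\psi$ is a node of the syntax graph. Moves follow the syntax graph, and at modalities they also follow an edge of $M$. Even chooses at $\vee$ and $\Diamond$, and Odd at $\wedge$ and $\Box$. A literal position is won by Even exactly when the literal is true. Otherwise, a player who cannot move loses. Even wins an infinite play if the largest priority seen infinitely often is even.

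We use two standard facts [6]: parity games are determined, and Even wins from $(w,\varphi)$ if and only if $M,w\models\varphi$.

Now fix a $k$-linked structure. Let $H$ be the set of $N$ *hubs* $\langle i,\alpha\rangle$, where $i\in[k]$ and $\alpha$ is a modal node of $\varphi$. Write $\alpha'$ for the successor of $\alpha$ in the syntax graph.

Form a game $G^+$ by adding the hubs to $G(M^\circ,\varphi)$. The hub $\langle i,\alpha\rangle$ has priority 0 and belongs to the player who chooses at $\alpha$. The new moves are
$$(a,\alpha)\to\langle i,\alpha\rangle\quad(a\in A_i),\qquad \langle i,\alpha\rangle\to(b,\alpha')\quad(b\in B_i).$$
This splits a move along an added edge into two moves of the same player. If $B_i$ is empty, it only adds a losing option. Hence $G^+$ and $G(M,\varphi)$ have the same winner at every position $(w,\psi)$.

Let $\Lambda=H\times\{0,\dots,d\}$. For $S\subseteq\Lambda$, the game $G_S$ is played like $G^+$ but stops at the first move into a hub. If that hub is $u$ and the largest priority seen was $p$, then Even wins exactly when $(u,p)\in S$. Other plays are decided as in $G^+$. Recording the largest priority seen turns $G_S$ into a parity game, so it is determined.

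The next lemma is a version of the definability of profiles in [4].

**Lemma 5.** For every node $\psi$ of the syntax graph and every $S\subseteq\Lambda$, there is a test $\psi^S$, independent of the structure, such that $M^\circ,w\models\psi^S$ if and only if Even wins $G_S$ from $(w,\psi)$.

*Proof.* Every node $\xi$ of the syntax graph of $\mathrm{cl}(\psi)$ is a copy of a node $\pi(\xi)$ of $\varphi$. The map $\pi$ preserves operators and sends the edges leaving $\xi$ bijectively to those leaving $\pi(\xi)$. Give $\xi$ the priority $\Omega(\pi(\xi))$. Only sentences are substituted in forming $\mathrm{cl}(\psi)$, so each variable occurrence lies in the same copy as its binder. This is therefore a priority assignment.

Let $h(\xi)$ be the largest priority on the tree path from the root to $\xi$. Then *every* walk from the root to $\xi$ has largest priority $h(\xi)$. Indeed, tree edges preserve this property. A redirected edge from $\xi$ to a binder $b$ also preserves it, since $h(b)=h(\xi)$ by the second condition on priority assignments.

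Define $\psi^S$ by choosing, at each modal node $\xi$,
$$Q=\begin{cases}\{i:(\langle i,\pi(\xi)\rangle,h(\xi))\in S\}&\text{if }\xi\text{ is a }\Diamond,\\ \{i:(\langle i,\pi(\xi)\rangle,h(\xi))\notin S\}&\text{if }\xi\text{ is a }\Box.\end{cases}$$

Compare the model-checking game of $\psi^S$ with $G_S$ through $\pi$. At a diamond, Even can win by entering the inserted disjunction of propositions exactly when she has a winning move into a hub in $G_S$. The same holds for Odd and the inserted conjunction at a box. All other moves and priorities correspond, apart from inserted positions of priority 0. So the winners agree. ∎

For $v\in H$, put $f_v(S)=1$ if Even wins $G_S$ from $v$, and $f_v(S)=0$ otherwise. Each $f_v$ is monotone. For $v=\langle i,\alpha\rangle$, Lemma 5 gives
$$f_v(S)=1\iff\begin{cases}\text{some }b\in B_i\text{ satisfies }(\alpha')^S&\text{if }\alpha\text{ is a }\Diamond,\\ \text{every }b\in B_i\text{ satisfies }(\alpha')^S&\text{if }\alpha\text{ is a }\Box.\end{cases}\tag{1}$$
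Thus each value $f_v(S)$ is the answer to one question.

**Certificates.** Let $f=(f_v)_{v\in H}$ be any family of monotone functions $2^\Lambda\to\{0,1\}$. Given $W\subseteq H$ and sets $S_v\subseteq\Lambda$, draw an arc from $v$ to $u$ with label $p$ if either

- $v\in W$ and $(u,p)\in S_v$, or
- $v\notin W$ and $(u,p)\notin S_v$.

We call $(W,(S_v)_{v\in H})$ a *certificate* for $f$ if:

- **(C1)** $f_v(S_v)=1$ for $v\in W$, and $f_v(S_v)=0$ for $v\notin W$.
- **(C2)** No arc has exactly one end in $W$. On every infinite path, the largest label seen infinitely often is even if the path lies in $W$, and odd otherwise.

Condition (C2) does not mention $f$. So a certificate depends on only $N$ values of $f$.

**Lemma 6.** Let $(W,(S_v))$ be a certificate for the family (1), and put $S_*=W\times\{0,\dots,d\}$. Then $M,w\models\varphi$ if and only if $M^\circ,w\models\varphi^{S_*}$.

*Proof.* Starting from a hub $v\in W$ in $G^+$, Even follows a winning strategy for $G_{S_v}$. If the play enters a hub $u$, with largest priority $p$ in this phase, then there is an arc from $v$ to $u$ labelled $p$. Hence $u\in W$, and she starts a new phase at $u$.

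She wins a play with finitely many phases because she wins its last phase. She wins a play with infinitely many phases by (C2). For $v\notin W$, Odd wins $G_{S_v}$ from $v$ by determinacy, and the same argument shows that he wins $G^+$ from $v$.

So $W$ is exactly the set of hubs won by Even. Since finite prefixes do not affect the winner, $G^+$ and $G_{S_*}$ have the same winner at $(w,\varphi)$. Apply Lemma 5. ∎

## 3. Finding a certificate

**Proposition 7.** Every family of monotone functions $f_v:2^\Lambda\to\{0,1\}$, $v\in H$, has a certificate. One can be found with at most $\Delta$ adaptive queries of the form $f_v(S)$.

The proof uses the reduction from parity to discounted games (see [16]) and the pyramid-elimination method of Chen, Li and Yannakakis [10]. We apply that method to a sparse set of exact candidates instead of a grid, which replaces the factor $d$ by a logarithm. We choose query points by convex minimization, as the recent algorithms described in [11] also do.

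*Proof.* **Candidates.** Put $r_p=(-1)^p(N+1)^{p-d}\in[-1,1]$. A nonempty sum of at most $N$ such numbers has the sign $(-1)^p$, where $p$ is the largest index used. For $0<\lambda<1$ and $z\in[-1,1]^H$, write
$$\mathrm{val}_z(u,p)=\lambda z_u+(1-\lambda)r_p.$$

For each $v\in H$, choose one equation among
$$z_v=1,\qquad z_v=-1,\qquad z_v=\mathrm{val}_z(u,p)\quad((u,p)\in\Lambda).$$
By the contraction principle, the chosen system has a unique solution in $[-1,1]^H$. Call these solutions *candidates*. There are at most $t_0=(N(d+1)+2)^N$ of them.

Fix a system and follow its equations from $v$. We reach either a constant or a simple cycle. As $\lambda\to1$, the value $z_v$ tends to that constant, or to the mean of the $r_p$ on that cycle. This limit is nonzero. Since there are finitely many systems, we can fix a rational $\lambda$, depending only on $N$ and $d$, such that
$$|z_v|>1-\lambda\quad\text{for every candidate }z\text{ and every }v.\tag{2}$$

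Define $F:[-1,1]^H\to[-1,1]^H$ by
$$F_v(z)=\max_{S:\,f_v(S)=1}\ \min_{(u,p)\in S}\mathrm{val}_z(u,p),$$
with $\min\emptyset=1$ and $\max\emptyset=-1$. This is a $\lambda$-contraction in the maximum norm $\|\cdot\|$. Its unique fixed point $z^*$ is a candidate.

**The fixed point determines a certificate.** Let $W=\{v:z^*_v>0\}$ and
$$S_v=\begin{cases}\{(u,p):\mathrm{val}_{z^*}(u,p)\ge z^*_v\}&v\in W,\\ \{(u,p):\mathrm{val}_{z^*}(u,p)> z^*_v\}&v\notin W.\end{cases}$$
For $v\in W$, a set attaining the maximum in $F_v(z^*)$ is contained in $S_v$, so $f_v(S_v)=1$. For $v\notin W$, the value $f_v(S_v)=1$ would give $F_v(z^*)>z^*_v$. This proves (C1).

An arc labelled $p$ from $v\in W$ to $u$ satisfies
$$z^*_v\le\lambda z^*_u+(1-\lambda)r_p.$$
By (2), $z^*_u>0$, so $u\in W$. Summing this inequality around a simple cycle in $W$ gives $\sum r_p\ge\sum z^*_v>0$. The largest label on the cycle is therefore even.

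On an infinite path, the largest label seen infinitely often is the largest label of some simple cycle. So (C2) holds for $W$. For arcs starting outside $W$, all inequalities and signs are reversed. This proves (C2).

**Queries eliminate candidates.** It remains to identify $z^*$. We maintain a set $\mathcal C$ of candidates containing $z^*$. For $c\in[-1,1]^H$ and $v\in H$, consider the query
$$b=f_v\bigl(\{(u,p):\mathrm{val}_c(u,p)\ge c_v\}\bigr).$$
If $b=1$, then $F_v(c)\ge c_v$. If $b=0$, then monotonicity gives $F_v(c)\le c_v$. Let
$$\Pi_v^\pm=\{z\in\mathcal C\setminus\{c\}:\ \pm(z_v-c_v)=\|z-c\|\}.$$
If $z^*\in\Pi_v^+$, then $F_v(c)\ge z^*_v-\lambda\|z^*-c\|>c_v$, so $b=1$. Likewise, $z^*\in\Pi_v^-$ implies $b=0$. Either answer therefore lets us delete one of the two sets from $\mathcal C$.

**Choosing the query.** Suppose $t=|\mathcal C|>4N$. Let $c$ minimize $\sum_{z\in\mathcal C}\|z-c\|$ over $\mathbb R^H$. Clipping coordinates shows that we may take $c\in[-1,1]^H$.

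By the subgradient condition for a minimum, there are vectors $g_z$ with $\sum_z g_z=0$, where $g_z$ is a convex combination of those signed unit vectors $\pm e_v$ for which $\pm(z_v-c_v)=\|z-c\|$. The coefficients in these combinations total $t$. For each $v$, the total coefficient of $+e_v$ equals that of $-e_v$. So for some $v$ both totals are at least $t/(2N)$.

Each candidate contributes at most 1 to either total, and at most one candidate equals $c$. Hence
$$|\Pi_v^+|,\ |\Pi_v^-|\ \ge\ \frac t{2N}-1\ \ge\ \frac t{4N}.$$

If $2\le t\le4N$, let $c$ be the midpoint of two candidates, and let $v$ be a coordinate where they differ most. Both sets are then nonempty.

Since $t_0\ge4N$, the number of queries needed to leave one candidate is at most
$$\lceil4N\ln(t_0/(4N))\rceil+4N-1\le4N\ln t_0=\Delta.$$
All choices are effective: $\lambda$ is found by search and $c$ by linear programming. ∎

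**Corollary 8.** For monotone $g:(\{0,1\}^N)^{d+1}\to\{0,1\}^N$, the alternating nested fixpoint $\cdots\nu y_2.\mu y_1.\nu y_0.\,g(y_0,\dots,y_d)$ can be evaluated with $O(N^2\log(2Nd))$ queries to $g$, each reading one output bit.

*Proof.* Identify the arguments of $g$ with subsets of $\Lambda$, and let $f_v$ be its $v$th output bit. Consider the game in which, at $v$, Even picks $S$ with $f_v(S)=1$, Odd picks $(u,p)\in S$, and play continues at $u$ with priority $p$. The nested fixpoint is Even's winning region in this game [2].

Given a certificate, Even wins on $W$ by picking $S_v$. At $v\notin W$, each of her choices contains an element outside $S_v$, and Odd wins by always picking such an element. So the fixpoint is $W$. ∎

For $d$ polynomial in $N$, this matches Parys's lower bound up to a factor $O(\log^2N)$.

## 4. The decomposition theorems

*Proof of Theorem 2.* Take the decision tree of Proposition 7. By (1), its queries are questions. Label a leaf that outputs $W$ by the test $\varphi^{W\times\{0,\dots,d\}}$, and apply Lemma 6. ∎

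*Proof of Theorem 1.* Let $U=V(M_1)\setminus X$. Obtain $M^\circ$ from $M$ by deleting the edges from $X$ to $U$. Put $A_i=\{x_i\}$, and let $B_i$ be the set of successors of $x_i$ in $U$. The completion of this linked structure is $M$. No edge of $M^\circ$ leaves $M_2$, so at nodes of $M_2$ a test has the same value in $M^\circ$ as in the marked structure $M_2$.

Define $M'^\circ$ in the same way from a separation $(M_1,M_2')$. It has the same sets $A_i$ and $B_i$.

For $S\subseteq\Lambda$ and $0\le p\le d$, put
$$S/p=\{(u,p'):(u,\max(p,p'))\in S\}.$$
Let $\Gamma(S)$ consist of the tests $\psi^{S/p}$, for all nodes $\psi$ and all $p$. It has at most $(d+1)|\varphi|$ elements.

*Claim.* If the separations are $\Gamma(S)$-equivalent, then every $\psi^S$ has the same value in $M^\circ$ and $M'^\circ$ at every node of $M_1$.

For nodes of $X$ this is (E1), since $S/0=S$. Now play $G_S$ from a position over $U$. No hub can be entered before the play reaches $M_2$. Suppose it first does so by a move from $(v,\alpha)$ to $(w,\alpha')$, and the largest priority before this move is $p$. The rest of the game is $G_{S/p}$ from $(w,\alpha')$. By Lemma 5, Even wins it exactly when $M_2,w\models(\alpha')^{S/p}$. We may therefore stop the game at this move and declare that outcome.

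The stopped games for the two structures have the same positions and moves over $U$. By (E2), the same outcomes are available through stopping moves, for every position and every $p$. So their winners agree, which proves the claim.

Take a certificate $(W,(S_v))$ for the family (1) of $M^\circ$, and set
$$\Gamma=\Gamma(S_*)\cup\bigcup_{v\in H}\Gamma(S_v).$$
This set has the required size. Suppose the separations are $\Gamma$-equivalent. Since $B_i\subseteq U$, the claim and (1) show that the $N$ values $f_v(S_v)$ are the same for both structures. So the certificate is valid for both. By Lemma 6, the same test $\varphi^{S_*}$ represents $\varphi$ in both. By the claim, its values agree on $M_1$.

Finally, the stopped game shows that a query $f_v(S)$ can be answered from $M_1$, its outgoing edges, and the values of $\Gamma(S)$ in $M_2$. Proposition 7 finds a certificate with at most $\Delta$ such queries. ∎

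## 5. Lower bounds

We prove Theorem 3. Let $I=[k]\times[q]$. Using propositions $E,D_j,D'_j$, put
$$\beta=(E\wedge\Diamond\Box Z_1)\ \vee\ \bigvee_{j=1}^q\bigl(D_j\wedge\Diamond\Diamond\Diamond(D'_j\wedge Z_1)\bigr).$$
For each $u=(i,j)\in I$, all our structures contain a path
$$g_u\to x_i\to y_i\to w_u,$$
with $g_u$ labelled $D_j$ and $w_u$ labelled $D'_j$. Nodes carry only the labels mentioned. Thus $\beta$ holds at $g_u$ exactly when $Z_1$ holds at $w_u$.

### The construction for (a) and (b)

Let $\varphi=\mu Z_1.\beta$. Let $e=(e_u)_{u\in I}$ be monotone functions $2^I\to\{0,1\}$ with $e_u(I)=1$. Write $\mathrm{lfp}(e)$ for the least fixpoint of $T\mapsto\{u:e_u(T)=1\}$. Build $M(e)$ from the paths above as follows.

- Label each $w_u$ also by $E$.
- For each $T\subseteq I$, add a node $t_T$ with edges to all $g_u$, $u\in T$. Add the edge $w_u\to t_T$ when $e_u(T)=1$.
- Add a dead end $o$ and edges $y_i\to o$.
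- For each $u=(i,j)$, add a node $g'_u$ labelled $D_j$, with an edge to $x_i$.

Then $g'_u$ satisfies $\varphi$ if and only if $u\in\mathrm{lfp}(e)$.

Let $M_1$ consist of the nodes $x_i,y_i,g'_u,o$. Let $M_2$ consist of the $x_i$ and all remaining nodes. This is a directed separation, and $M_1$ does not depend on $e$. In the associated linked structure $M(e)^\circ$, we have $B_i=\{y_i\}$, and each $x_i$ is a dead end.

We now evaluate all tests in $M(e)^\circ$. Their values at $x_i$, $g_u$ and $g'_u$ do not depend on $e$. A test derived from $\varphi$ itself is false at $y_i$, $o$ and $t_T$. At $w_u$ it unfolds to $\Diamond\Box\tau$, where $\tau$ is again a test derived from $\varphi$. By monotonicity, its value there is $e_u(S)$, where $S=\{u':g_{u'}\models\tau\}$.

Literals do not depend on $e$, and the $P_i$ hold only at the $x_i$. The following table therefore covers all other tests. In it, $S$ depends only on the test.

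| Test derived from | Value at $y_i$ | Value at $w_u$ |
|---|---|---|
| $\varphi$, $D'_j\wedge\varphi$, or one or more disjuncts of $\beta$ | false | $e_u(S)$, or constantly false |
| $\Diamond\Box\varphi$ | true (because of $o$) | $e_u(S)$ |
| $\Box\varphi$ | false (because of $o$) | false (because of $t_I$) |
| $\Diamond(D'_j\wedge\varphi)$ | $e_{(i,j)}(S)$ | false |
| $\Diamond\Diamond(D'_j\wedge\varphi)$ or $\Diamond\Diamond\Diamond(D'_j\wedge\varphi)$ | false | false |

*Proof of (a).* By the table, each question reads at most one value $e_u(S)$. The leaf reached determines $\mathrm{lfp}(e)$, because the value of its test at $g'_u$ does not depend on $e$. Put $\theta=\lfloor kq/8\rfloor$, and assume $\theta\ge1$. We show that determining $\mathrm{lfp}(e)$ requires $2\theta^2$ queries.

An adversary maintains a set $Y\subseteq I$, initially empty, and adds elements to it one at a time. For $u\in Y$, let $Y_u$ be the set of elements added before $u$. The adversary answers according to the current family
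$$e_u(T)=1\iff|T|\ge2\theta\ \text{ or }\ (u\in Y\text{ and }Y_u\subseteq T).$$
While $|Y|<2\theta$, its least fixpoint is $Y$.

Call a past query $(u,T)$ *live* if it was answered 0 and $Y\subseteq T$. Call $u\notin Y$ *eligible* if there is no live query $(u,T)$. Adding an eligible element to $Y$ changes no past answer.

Whenever the number of live queries reaches $2\theta$, the adversary adds an element as follows. If $|Y|<2\theta$, at least $4\theta$ elements are eligible. Each live query has $|T|<2\theta$. So some eligible element belongs to the set $T$ of at most $\theta$ live queries. Adding that element leaves at most $\theta$ live queries.

Each addition thus takes at least $\theta$ queries. After fewer than $2\theta^2$ queries, we have $|Y|<2\theta$, and an eligible element exists. Adding it or not gives two families that are consistent with all answers and have different least fixpoints. ∎

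*Proof of (b).* Enumerate $I$ as $u_1,\dots,u_{kq}$, and put $T_a=\{u_1,\dots,u_{a-1}\}$. Let $e_{u_a}(T)=1$ exactly when $T_a\subseteq T$. Then $\mathrm{lfp}(e)=I$.

If $\Gamma$ contains fewer than $kq$ tests, some $T_a$ is not the set $S$ of any of them. Change $e_{u_a}(T_a)$ to 0. The new family $e'$ is monotone, still satisfies $e'_u(I)=1$, and has least fixpoint $T_a$. By the table, $M(e)$ and $M(e')$ are $\Gamma$-equivalent. They disagree on $\varphi$ at $g'_{u_a}$. ∎

### The construction for (c)

Using further propositions $C_p$, let
$$\varphi=\nu Z_{2q}.\mu Z_{2q-1}\cdots\nu Z_2.\mu Z_1.\Bigl(\beta\vee\bigvee_{p=1}^{2q}(C_p\wedge\Diamond Z_p)\Bigr),$$
and give the binder of $Z_p$ priority $p$. Let $\mathcal A\subseteq[q]^I$ be a largest set of vectors with a common coordinate sum. Then $|\mathcal A|\ge q^{kq}/(kq^2)$.

For $c\in\mathcal A$ and $\mathcal F\subseteq\mathcal A$, extend the paths $g_u\to x_i\to y_i\to w_u$ by the edges $w_u\to\rho$ and
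$$\rho\to t_a\to h_{a,u}\to g_u\qquad(a\in\mathcal F,\ u\in I).$$
Label $\rho$ by $E$, label $h_{a,u}$ by $C_{2a(u)}$, and label $w_u$ also by $C_{2c(u)-1}$. Let $M_1$ consist of the $x_i,y_i,w_u$, and let $M_2$ consist of the $x_i$ and all remaining nodes. Then $M_1$ depends only on $c$, and $M_2$ only on $\mathcal F$.

*Proof of (c).* Between two visits to $\rho$ in the model-checking game, Even picks $a\in\mathcal F$ and Odd picks $u\in I$. All other choices are forced, since any alternative loses in finitely many steps. The largest priority in this round is $\max(2a(u),2c(u)-1)$. It is even exactly when $a(u)\ge c(u)$.

If $c\in\mathcal F$, Even wins by always picking $c$. Otherwise every $a\in\mathcal F$ has a coordinate with $a(u)<c(u)$, and Odd wins. So $w_u$ satisfies $\varphi$ if and only if $c\in\mathcal F$.

If $|\Gamma|<|\mathcal A|$, two distinct families $\mathcal F,\mathcal F'$ give $\rho$ the same $\Gamma$-type in the marked structure $M_2$. The $x_i$ are dead ends there, so their types agree too. Choose $c$ in exactly one of the two families. The resulting separations are $\Gamma$-equivalent and disagree on $\varphi$ at $w_u$. ∎

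## 6. Solving a parity game along a hierarchy

A *hierarchy* of a digraph is a rooted tree of nonempty vertex sets whose root is the whole vertex set. Each set $C$ is partitioned into a *bag* $Z_C$ and its children $C_1,\dots,C_q$, ordered so that no edge goes from $C_a$ to $C_b$ when $a<b$. The *height* is the largest number of sets on a branch. The *weight* is the largest total size of the bags on a branch.

For a set $C$ of game positions, let $\|C\|$ be $|C|$ plus the number of moves starting in $C$. Running times refer to a word RAM with adjacency lists.

**Proposition 9.** Suppose a finite parity game on a set $V$, with priorities in $\{0,\dots,d\}$, is given with a hierarchy of height $L$ and weight $r$. Then it can be solved in time $O\bigl(((r+1)L)^d\,\|V\|\bigr)$.

The algorithm combines iteration over nested components, as in Bourdoncle [5], with the reuse of monotone approximations, as in Emerson and Lei [12].

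*Proof.* Give each move the priority of its source. For a set $C$ and $j\le d$, a move is *internal* to $(C,j)$ if both its ends lie in $C$ and its priority is at most $j$. Every other move starting in $C$ is an *exit* of $(C,j)$. A *valuation* $t$ awards each exit to one player. The game $G(C,j,t)$ is played in $C$ and stops when an exit is taken, with the winner given by $t$.

**The algorithm.** We define $\mathrm{Solve}(C,j,t)$, which solves $G(C,j,t)$ for a set $C$ of the hierarchy. For $j=0$ this is a safety game, solved in time $O(\|C\|)$ by the usual attractor computation.

Let $j\ge1$. We describe the case of even $j$; for odd $j$, exchange the players. For every descendant $D$ of $C$, including $C$, initialize $Y_D:=Z_D$. These variables belong to this invocation of Solve and keep their values between its calls to Refine. Even's winning region is then $\mathrm{Refine}(C,t)$, defined as follows.

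> **Refine$(D,t)$**
>
> 1. Set $X:=Y_D$. For the children $D_1,\dots,D_q$ in order, set $X:=X\cup\mathrm{Refine}(D_a,t_a)$. Here $t_a$ agrees with $t$ on exits of $(D,j)$. It awards any other exit of $(D_a,j)$ to Even exactly when its head is in $X$.
> 2. Compute Even's winning region $X'$ by $\mathrm{Solve}(D,j-1,t')$. Here $t'$ agrees with $t$ on exits of $(D,j)$. It awards a move of priority $j$ internal to $(D,j)$ to Even exactly when its head is in $X$.
> 3. If $Y_D\subseteq X'$, return $X$. Otherwise set $Y_D:=Y_D\cap X'$ and go to step 1.

**Correctness.** Assume that Solve is correct for $j-1$. Order valuations by inclusion of the sets of exits awarded to Even. We prove the following claim by induction from the leaves.

*If the valuations in successive calls to $\mathrm{Refine}(D,\cdot)$ never increase, then each call returns Even's winning region in $G(D,j,t)$.*

This suffices, since $\mathrm{Refine}(C,\cdot)$ is called only once.

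During these calls, neither $t$ nor $Y_D$ increases. So the valuations passed to $D_1$ never increase. By induction its answers are correct, and hence they never increase either. The same follows in turn for $D_2,\dots,D_q$, because the additional exits of a child lead only to $Z_D$ or to earlier children.

A play in $D\setminus Z_D$ changes child only finitely often. Step 1 therefore computes Even's winning region in the following *stopped game*: play $G(D,j,t)$, but stop on $Z_D$, where Even wins exactly on $Y_D$.

Let $W$ be Even's winning region in $G(D,j,t)$. We show that
$$W\cap Z_D\subseteq Y_D$$
always holds. It holds initially, and it is preserved when $t$ decreases. A winning strategy from $W$ keeps the play in $W$ until an exit is taken. By the invariant, this strategy wins the stopped game, so $W\subseteq X$. It then also wins the game in step 2, so $W\subseteq X'$. Thus step 3 preserves the invariant.

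Each repetition shrinks $Y_D$, so the call returns. At that point $Y_D\subseteq X'$, and it remains to show $X\subseteq W$. From $X$, Even alternates between two strategies:

- She follows her winning strategy in the stopped game until the play is in $Z_D$. The position is then in $Y_D\subseteq X'$.
- She then follows her winning strategy from step 2 until an internal move of priority $j$ is taken. The position is then in $X$.

If she switches infinitely often, the largest available priority $j$ occurs infinitely often, and she wins. Otherwise the play eventually follows one winning strategy, and she wins again. Hence $X=W$.

**Running time.** Fix one invocation of Solve. The number of executions of steps 1–3 at $D$ is at most $|Z_D|$ plus the number of calls to $\mathrm{Refine}(D,\cdot)$. That number of calls is 1 for $D=C$, and otherwise equals the number of executions at the parent. So there are at most $r+1$ executions at each $D$.

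Number the positions so that each set of the hierarchy is an interval. Apart from its calls to Refine, an execution then costs $O(\|D\|)$ plus one call to $\mathrm{Solve}(D,j-1,\cdot)$. Also, $\sum_D\|D\|\le L\|C\|$, where the sum is over the descendants of $C$.

Consequently $\mathrm{Solve}(C,j,\cdot)$ takes time at most $\tau_j\|C\|$, where
$$\tau_0=O(1),\qquad \tau_j\le(r+1)L\,(\tau_{j-1}+O(1)).$$
Since $(r+1)L\ge2$, we obtain $\tau_d=O(((r+1)L)^d)$. ∎

## 7. Finding a hierarchy in near-linear time

A vertex set $S$ of an $n$-vertex digraph is *$\gamma$-balanced* if deleting it leaves only strong components with at most $\gamma n$ vertices.

The next lemma uses standard techniques: multiplicative weights, region growing [18], and interleaved forward and backward searches [9]. We give a full proof because we need a deterministic near-linear bound.

**Lemma 10.** Given an integer $\kappa\ge1$ and a digraph $M$ with $n\ge2$ vertices and size $m$, one can, in time $O(\kappa m\log n)$, either find a $7/8$-balanced set of size $O(\kappa\log^2n)$ or correctly report that no $1/2$-balanced set of size at most $\kappa$ exists.

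*Proof.* Put
$$g=\lceil\log_2(2n)\rceil,\qquad \eta=18\kappa g^2/n,\qquad R=g/\eta,\qquad T=9\kappa g.$$
Then $2RT=n$. If $\eta>1$, output all vertices. We may thus assume $\eta\le1$, which implies $n\ge72$.

Maintain integers $a(x)$, initially 0. Define
$$\ell(x)=2^{\lfloor a(x)/(2n)\rfloor},\qquad \Phi=\sum_x2^{a(x)/(2n)}.$$
The potential $\Phi$ is used only in the analysis. We run at most $T$ rounds, and show below that each increases $\Phi$ by at most $2R$. Hence $\Phi\le2n$ throughout.

**A round.** Replace each vertex $x$ by a directed path with $\ell(x)$ vertices. Incoming edges enter its first vertex, and outgoing edges leave its last. We identify the first vertex with $x$ and call it *original*. The resulting digraph $\hat M$ has at most $2n$ vertices and size $O(m)$.

Pick a vertex $\rho$ and run forward and backward breadth-first searches from it, alternating their elementary steps. At radius $i=0,1,\dots$, a search with current ball $B$ acts as follows:

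- If $B$ contains more than $7n/8$ original vertices, it halts as *large*.
- Otherwise it computes the next layer $B'$. If $|B'|\le\eta|B|$, it halts with a *cut*.

A search that reaches radius $i$ has $2n\ge|B|\ge(1+\eta)^i\ge2^{\eta i}$. So $i\le R$.

As soon as either search finds a cut, add $B'$ to a set $\hat Z$, which is empty at the start of the round. Delete $B\cup B'$ and start again in the remaining graph. Continue until the graph is empty or both searches from some $\rho$ are large.

The work for a cut is proportional to $|B|$ plus the sum of the degrees of $B$ in $\hat M$, because the other search has done at most one more step. Deleted balls are disjoint. So this process takes time $O(m)$.

**Case 1: the graph becomes empty.** Then $|\hat Z|\le2\eta n=36\kappa g^2$.

Consider a strong component of $\hat M-\hat Z$, and the first deleted ball that meets it. Just before that deletion, the whole component was still present. In the direction of the search, all remaining neighbours of the ball were put into $\hat Z$. So the component lies inside the ball, and it has at most $7n/8$ original vertices.

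Output the set of all $x$ whose path meets $\hat Z$. This set is $7/8$-balanced and has size at most $36\kappa g^2$.

**Case 2: both searches from $\rho$ are large.** More than $3n/4$ original vertices lie in both balls. For each such $u\ne\rho$, the two search trees give a closed walk from $\rho$ through $u$ of length at most $2R$.

Let $b(x)\le2n$ be the total number of times these walks enter the original vertex $x$. These numbers are computed in linear time by subtree counts. A closed walk enters all vertices on the path of $x$ equally often, so $\sum_xb(x)\ell(x)\le2Rn$.

Replace $a$ by $a+b$ and begin the next round. Since $2^y-1\le y$ on $[0,1]$, the potential increases by at most
$$\sum_x2\ell(x)\frac{b(x)}{2n}\le2R.$$

**Termination.** If Case 2 occurs in all $T$ rounds, report that no $1/2$-balanced set of size at most $\kappa$ exists.

To justify this, suppose $S$ is such a set. Project the walks of one round to $M$. They share a vertex, so those that avoid $S$ lie in a single strong component of $M-S$. There are therefore at most $n/2$ of them. At least $n/4-1>2n/9$ walks meet $S$.

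After $T$ rounds, we thus have $\sum_{x\in S}a(x)>2\kappa gn$. Some $x$ has $a(x)/(2n)>g$, which gives $\Phi>2n$, a contradiction. ∎

*Proof of Theorem 4.* A *haven of order $h$* assigns to each vertex set $S$ with $|S|<h$ a strong component of $M-S$, such that the component assigned to a superset of $S$ is contained in the one assigned to $S$. Johnson, Robertson, Seymour and Thomas [15] proved that a haven of order $h$ forces directed tree-width at least $h-1$.

It follows that every induced subgraph $M[C]$ has a $1/2$-balanced set of size at most $k+1$. Otherwise, for every $S\subseteq V(M)$ with $|S|\le k+1$, some strong component of $M-S$ would contain more than half of $C$. These components would form a haven of order $k+2$.

Build a hierarchy recursively, starting from $C=V(M)$. A singleton is its own bag. For a larger $C$, apply Lemma 10 to $M[C]$ with $\kappa=1,2,4,\dots$ until it returns a set. This happens with $\kappa\le2(k+1)$. Take that set as $Z_C$. The children are the strong components of $M[C]-Z_C$, in reverse topological order.

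The hierarchy has height $O(\log n)$ and weight $O(k\log^3n)$. Each level takes time $O(km\log n)$, so the construction takes time $O(km\log^2n)$.

Now take the product of each set and each bag with the node set of the syntax graph of $\varphi$. Every move of $G(M,\varphi)$ stays at a node of $M$ or follows an edge of $M$. So the result is a hierarchy of this game, with
$$L=O(\log n),\qquad r=O(k|\varphi|\log^3n).$$
Treat literal positions as dead ends owned by their loser. The game has size $O(m|\varphi|)$, and Proposition 9 gives the stated bound. ∎
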